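\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Invariant manifolds for supercritical \MakeLowercase{g}K\MakeLowercase{d}V]
{A short construction of the invariant manifolds near the solitary waves of the
supercritical \MakeLowercase{g}K\MakeLowercase{d}V equations}
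\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Lin and Zeng proved that the solitary waves of the supercritical gKdV
equations have smooth center-stable, center-unstable and center manifolds in
$H^1$, and that these manifolds govern the nearby dynamics. We give a short
proof of their theorem, including the $C^m$ regularity for every $m$. The
center-stable manifold is defined as the set of trapped initial data and is
located by nested intervals. Its smoothness follows from two scalar recursive
inequalities. The argument needs no bundle coordinates, no cut-off, no
contraction on a space of graphs, and no dispersive estimate beyond those of the
local Cauchy theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $k>5$ be an integer. This paper concerns real solutions of the supercritical
gKdV equation
\begin{equation}\label{gkdv}
u_t+(u_{xx}+u^k)_x=0,\qquad u(t)\in X:=H^1(\R).
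\end{equation}
By Kenig, Ponce and Vega \cite{KPV}, it defines a local flow $\Phi_t$ on $X$. A
solution continues as long as it is bounded in $X$, and it conserves
\[
E(u)=\int_\R \frac12u_x^2-\frac{u^{k+1}}{k+1}\,dx,\qquad
P(u)=\frac12\int_\R u^2\,dx .
\]
The translations $\tau_yu=u(\cdot+y)$, the rescalings
$\CT_cu=c^{\frac1{k-1}}u(\sqrt c\,\cdot)$ and the reflection $Ru=u(-\,\cdot)$
satisfy
\begin{equation}\label{sym}
\Phi_t\tau_y=\tau_y\Phi_t,\qquad \Phi_t\CT_c=\CT_c\Phi_{c^{3/2}t},\qquad
\Phi_tR=R\Phi_{-t}.
\end{equation}
The solitary waves are the solutions $Q_c(x-ct+y)$, where $Q_c=\CT_cQ$ and
\[
Q(x)=\Big(\frac{k+1}2\sech^2\frac{(k-1)x}2\Big)^{\frac1{k-1}},\qquad
Q''-Q+Q^k=0 .
\]
Their profiles form the curves $\CM_c=\{\tau_yQ_c: y\in\R\}$ and the soliton
manifold $\CM=\bigcup_{c>0}\CM_c$.

These waves are orbitally unstable, as Bona, Souganidis and Strauss \cite{BSS}
showed. Pego and Weinstein \cite{PW} proved that the linearized operator
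\begin{equation}\label{PW}
\p_xL,\qquad L=-\p_x^2+1-kQ^{k-1},
\end{equation}
has an eigenvalue $\lambda>0$ with an eigenfunction in $L^2(\R)$. At speed $c$
the eigenvalue becomes $\lambda_c=c^{3/2}\lambda$. Solutions that approach a
solitary wave exponentially were found by Combet \cite{Com}. The full picture
near $\CM$ is due to Jin, Lin and Zeng \cite{JLZ}, and our purpose is to give a
simpler proof of their result.

To state it with constants independent of the speed, we measure distances near
$\CM_c$ in the rescaled $H^1$ norm. Put
\[
\dist_c(u,K)=\inf_{v\in K}\|\CT_c^{-1}(u-v)\|_{H^1},\qquad
d_c(u)=\dist_c(u,\CM_c),\qquad \CU_\delta=\bigcup_{c>0}\{d_c<\delta\}.
\]
The neighborhoods $\CU_\delta$ of $\CM$ are invariant under $\tau_y$, $\CT_c$
and $R$. Given $\ep>0$, define
\begin{equation}\label{defW}
\begin{split}
\CW^{cs}&=\{u:\ \Phi_tu\text{ exists and lies in }\CU_\ep\text{ for all }t\ge0\},\\
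\CW^{cu}&=\{u:\ \Phi_tu\text{ exists and lies in }\CU_\ep\text{ for all }t\le0\},
\qquad \CW^c=\CW^{cs}\cap\CW^{cu}.
\end{split}
\end{equation}

\begin{theorem}[Jin--Lin--Zeng]\label{main}
Let $\ep>0$ be sufficiently small. There exist $C\ge1$ and
$\ep>\delta_1\ge\delta_2\ge\dots>0$, with $C\delta_1\le\frac12$, such that the
following hold.

\smallskip\noindent
\emph{Existence and smoothness of the invariant manifolds.}
\begin{enumerate}
\item For every $m\ge1$, the sets $\CW^{cs}\cap\CU_{\delta_m}$ and
$\CW^{cu}\cap\CU_{\delta_m}$ are closed $C^m$ submanifolds of $\CU_{\delta_m}$ of
codimension $1$. They meet transversally along $\CW^c\cap\CU_{\delta_m}$, which
is a $C^m$ submanifold of codimension $2$ containing $\CM$. Along $\CM$ the three
manifolds are tangent to the center-stable, center-unstable and center subspaces
of the linearized equation.
\item Each of $\CW^{cs},\CW^{cu},\CW^c$ is invariant under translations and
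rescalings. An orbit starting on one of them remains on it, in both time
directions, as long as it remains in $\CU_\ep$.
\end{enumerate}

\smallskip\noindent
\emph{Local dynamics.} Let $c>0$ and $d_c(u)<\delta\le\delta_1$.
\begin{enumerate}\setcounter{enumi}{2}
\item If $u$ belongs to $\CW^{cs}$, $\CW^{cu}$ or $\CW^c$, then
$d_c(\Phi_tu)\le Cd_c(u)$ for all $t\ge0$, all $t\le0$ or all $t\in\R$,
respectively.
\item As long as the orbit of $u$ remains in $\CU_\delta$, in either time
direction,
\begin{align*}
\dist_c(\Phi_tu,\CW^{cs})&=e^{\lambda_ct+\omega_+(t)}\dist_c(u,\CW^{cs}),\\
\dist_c(\Phi_tu,\CW^{cu})&=e^{-\lambda_ct+\omega_-(t)}\dist_c(u,\CW^{cu}),
\qquad |\omega_\pm(t)|\le C\delta(1+\lambda_c|t|).
\end{align*}
If $u\notin\CW^{cs}$, the forward orbit leaves $\CU_\delta$ at a time $t$ with
\[
(1-C\delta)\lambda_c|t|\le\log\big(C\delta/\dist_c(u,\CW^{cs})\big)<\infty .
\]
The same holds for $\CW^{cu}$ and the backward orbit.
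\item If $u\in\CW^{cs}$ and $t\ge0$, or if $u\in\CW^{cu}$ and $t\le0$, then
\[
\dist_c(\Phi_tu,\CW^c)\le e^{C\delta}e^{-(1-C\delta)\lambda_c|t|}\dist_c(u,\CW^c).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{JLZ} the description \eqref{defW} is proved at the end of the
construction, whereas here it is the definition. Statement (3) is the orbital
stability of $\CM$ on the three manifolds. It also shows that two small values of
$\ep$ give the same sets near $\CM$. See Remark \ref{unique} for more on
uniqueness.
\end{remark}

We now describe the proof. The classical invariant manifold theory meets two
obstacles in \eqref{gkdv}: the nonlinearity loses a derivative, and
$(y,u)\mapsto\tau_yu$ is not differentiable on $\R\times X$. In \cite{JLZ} the
equation is rewritten on a vector bundle over $\CM_c$, and smoothing estimates
are derived for the linearization along a moving soliton. A cut-off system is
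then treated by the Lyapunov--Perron method. A second contraction gives the
derivative of the graph, and the manifolds for different $c$ are patched
together.

We work instead with the time-$N$ map $F$ of the equation in the traveling
frame. By the local Cauchy theory, $F$ is smooth near $\CM_1$, so no derivative
is lost. It commutes with translations, which are isometries, so an inequality
for its derivatives near $Q$ holds along all of $\CM_1$. We use only such
inequalities, and never need a coordinate system adapted to $\CM_1$. Two scalar
functions $a^\pm$, the amplitudes of the unstable and stable modes, are enough.

Conservation of $E+P$ shows that an orbit can leave a neighborhood of $\CM_1$ only
through the growth of $a^+$. On each short segment in the unstable direction,
$a^+\circ F^n$ increases with exponentially large slope as long as the orbit has
not left. Hence the segment contains exactly one trapped point, and $\CW^{cs}$ is
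the limit of the smooth graphs $\{a^+\circ F^n=0\}$. The derivatives of these
graphs are bounded uniformly in $n$ by one pair of scalar inequalities, the same
for every order. The manifold $\CW^{cu}$ is the reflection of $\CW^{cs}$, and
nothing has to be patched, because \eqref{defW} already has all the symmetries.

Several ingredients come from earlier work. The closest in spirit is the paper of
Krieger, Nakanishi and Schlag \cite{KNS} on the energy critical wave equation.
They obtain a $C^1$ center-stable manifold as a set of trapped data by shooting
along the unstable direction, and they avoid differentiating translations by
comparing two solutions in the frame of one of them. Shooting was applied to
multi-solitons of \eqref{gkdv} by C\^ote, Martel and Merle \cite{CMM}. Another
way around the translations is the mobile distance of Nakanishi and Schlag
\cite{NS}, which Yamazaki \cite{Y} adapted to construct $C^1$ center-stable
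manifolds for the Zakharov--Kuznetsov equation. For parabolic problems with a
non-smooth group action, see Sandstede, Scheel and Wulff \cite{SSW}, who also
argue at the level of the flow. The recent work of Shatah and Zeng \cite{SZ}
gives stable and unstable manifolds for a class that includes KdV type equations.
Our graphs are iterates of Hadamard's graph transform, and the invariant cone is
standard, see \cite{BJ}. Orbit segments with conditions at both ends go back to
Shilnikov \cite{Sh}, and bounding one extra derivative before passing to the
limit is a device of Lanford \cite{La}. The linear decomposition and the use of
$E+P$ as a Lyapunov functional follow \cite{JLZ}. What we add is the way these
ideas are combined, in particular the reduction to Proposition \ref{key}. Beyond
textbook facts, the proof quotes only the eigenvalue of \eqref{PW} and, from
\cite{KPV}, the local flow with its conservation laws and the Airy estimate
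\eqref{airy}.

Section \ref{S2} introduces $a^\pm$, and Section \ref{S3} treats the linearized
flow. The center-stable manifold is constructed in Section \ref{S4} and shown to
be smooth in Section \ref{S5}. Section \ref{S6} deals with the dynamics and
completes the proof.

\medskip\noindent{\bf Notation.}
The norm and inner product of $X$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and
$\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Norms of multilinear maps are
also written $\|\cdot\|$. We put $\dist=\dist_1$, $d=d_1$ and
\[
S_t=\tau_t\Phi_t,\qquad H=E+P-E(Q)-P(Q).
\]
Thus $S_t$ is the flow of $u_t=\p_xH'(u)$, and $S_tQ=Q$, $H(Q)=0$, $H'(Q)=0$,
$H''(Q)=L$. A \emph{tube} is a set $\{d<\delta\}$ with $\delta>0$. A translation
invariant estimate proved for $u$ in a ball about $Q$ holds on a tube, with
$d(u)$ in place of $\|u-Q\|$. We use this without further comment. Constants $C$
may change from line to line.

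\section{Two coordinates along the soliton manifold}\label{S2}

\subsection{Linear decomposition}
Let $V^+$ be a real eigenfunction of \eqref{PW} for $\lambda$. The equation
$(\p_x-\p_x^3-\lambda)V^+=k\p_x(Q^{k-1}V^+)$ shows by iteration that
$V^+\in H^\infty=\bigcap_sH^s$. Normalize $\|V^+\|=1$ and put $V^-=RV^+$. Then
\[
\p_xLV^\pm=\pm\lambda V^\pm,\qquad LQ'=0,
\]
so $V^+,V^-,Q'$ are linearly independent. We write $[z]=\dist(z,\R Q')$.

\begin{lemma}\label{lin}
The number $\beta=\langle LV^+,V^-\rangle$ is not zero. The functionals
$\ell^\pm=\beta^{-1}\langle LV^\mp,\cdot\rangle$ satisfy $\ell^\pm V^\pm=1$,
$\ell^\pm V^\mp=\ell^\pm Q'=0$, $\ell^-=\ell^+R$, and
\begin{equation}\label{coer}
[z]^2\le C\big(|\langle Lz,z\rangle|+|\ell^+z|^2+|\ell^-z|^2\big),\qquad z\in X.
\end{equation}
\end{lemma}

\begin{proof}
The essential spectrum of $L$ is $[1,\infty)$, and $Q'$ has exactly one zero. By
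Sturm's theorem, $0$ is the second eigenvalue of $L$. Together with
$\langle Lz,z\rangle\ge\|z\|^2-C\|z\|_{L^2}^2$, this gives a subspace $Y\subset X$
of codimension $2$ on which $\|z\|^2\le C\langle Lz,z\rangle$.

We have $\pm\lambda\langle LV^\pm,V^\pm\rangle=\langle LV^\pm,\p_xLV^\pm\rangle=0$.
If $\beta$ were zero, the form $\langle L\cdot,\cdot\rangle$ would vanish on
$\spn\{V^+,V^-,Q'\}$, which contains a nonzero element of $Y$. So $\beta\ne0$, and
the identities for $\ell^\pm$ follow. The form does vanish on $\spn\{V^+,Q'\}$,
and therefore $X=Y\oplus\spn\{V^+,Q'\}$.

By subtracting $(\ell^+z)V^++(\ell^-z)V^-$ from $z$, we reduce \eqref{coer} to the
case $\ell^\pm z=0$. Write $z=w+bV^++b'Q'$ with $w\in Y$. Then $\ell^-z=0$ gives
$\langle Lw,w\rangle=\langle Lz,z\rangle$, and $\ell^+z=0$ gives $b=-\ell^+w$.
Hence $[z]^2\le C\|w\|^2\le C\langle Lz,z\rangle$.
\end{proof}

The center-stable, center-unstable and center subspaces at $Q$ are
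\[
X^{cs}=\ker\ell^+,\qquad X^{cu}=\ker\ell^-,\qquad X^c=X^{cs}\cap X^{cu}.
\]
At the other points of $\CM$ they are the images of these under $\CT_c\tau_y$.

\subsection{The unstable and stable amplitudes}

\begin{lemma}\label{amp}
On a tube there are translation invariant $C^\infty$ functions $a^\pm$ such that
$a^\pm(Q)=0$, $Da^\pm(Q)=\ell^\pm$ and
\begin{equation}\label{energy}
C^{-1}d(u)\le|H(u)|^{\frac12}+|a^+(u)|+|a^-(u)|\le Cd(u).
\end{equation}
\end{lemma}

\begin{proof}
The function $\|Q-\tau_yQ\|$ is bounded away from zero outside each neighborhood
of $y=0$. So for $u$ near $Q$, the minimum of $\|u-\tau_yQ\|$ is attained, and
only at small $y$. A minimizer solves $(u,\tau_yQ')=0$. Since
$(Q,Q'')=-\|Q'\|^2\neq0$, the implicit function theorem shows that it is a unique
and smooth function $y(u)$. By translation this holds on a tube, and
$y(\tau_bu)=y(u)+b$. Define
\[
z(u)=\tau_{-y(u)}u-Q,\qquad
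a^\pm(u)=\ell^\pm z(u)=\beta^{-1}\big\langle\tau_{y(u)}LV^\mp,\,u-\tau_{y(u)}Q\big\rangle .
\]
These are translation invariant. In the last expression only $H^\infty$ functions
are translated, so $a^\pm$ is smooth, and $Da^\pm(Q)=\ell^\pm$ because
$\ell^\pm Q'=0$. Finally, $z=z(u)$ satisfies $(z,Q')=0$, so that
$[z]=\|z\|=d(u)$, and $2H(u)=\langle Lz,z\rangle+O(\|z\|^3)$. Now \eqref{energy}
follows from \eqref{coer}.
\end{proof}

\section{Linear analysis}\label{S3}

The smooth dependence of solutions on their data is well known, see
\cite{KPV,Z}. We include the proof because it is the only place where dispersion
enters. For $T\le1$, let $Z_T$ be the Banach space of $u\in C([-T,T],X)$ for which
\[
\|u\|_{Z_T}=\|u\|_{L^\infty_tH^1_x}+\|u_{xx}\|_{L^\infty_xL^2_t}
+\|u\|_{L^2_xL^\infty_t}+\|u_x\|_{L^4_tL^\infty_x}
\]
is finite. The smoothing, maximal function and Strichartz estimates of \cite{KPV}
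for the Airy group give
\begin{equation}\label{airy}
\|e^{-t\p_x^3}\varphi\|_{Z_T}\le C\|\varphi\|,\qquad T\le 1.
\end{equation}

\begin{lemma}\label{flow}
For every $T>0$, the map $u\mapsto(S_tu)_{|t|\le T}$ is $C^\infty$ from a tube to
$C([-T,T],X)$. In particular, $d(S_tu)\le C_Td(u)$ on a tube for $|t|\le T$.
\end{lemma}

\begin{proof}
Let first $T\le1$. By H\"older's inequality,
\[
\|uv_{xx}\|_{L^2_{t,x}}\le\|u\|_{L^2_xL^\infty_t}\|v_{xx}\|_{L^\infty_xL^2_t},
\qquad
\|u_xv_x\|_{L^2_{t,x}}\le C\|u_x\|_{L^4_tL^\infty_x}\|v_x\|_{L^\infty_tL^2_x}.
\]
Since $H^1\subset L^\infty$, it follows that
$\|\p_x(u_1\cdots u_k)\|_{L^1_tH^1_x}\le CT^{1/2}\prod_i\|u_i\|_{Z_T}$. By
\eqref{airy} and Minkowski's inequality, the integral in
\[
u(t)=e^{-t\p_x^3}\varphi-\int_0^te^{-(t-s)\p_x^3}\p_x(u^k)(s)\,ds
\]
thus comes from a $k$-linear map on $Z_T$ of norm at most $CT^{1/2}$. For a fixed
small $T$ and all $\|\varphi\|<\|Q\|+1$, the right side is a uniform contraction
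on a ball of $Z_T$. It is polynomial in $(\varphi,u)$, so the fixed point is
smooth in $\varphi$ by the implicit function theorem. The solitary wave has
constant norm, so for data near $\CM_1$ any $T$ is reached in finitely many such
steps. The passage from $\Phi_t$ to $S_t$ is a linear isometry of $C([-T,T],X)$.
\end{proof}

\begin{lemma}\label{group}
The operators $A_t=DS_t(Q)$ satisfy $\ell^\pm A_t=e^{\pm\lambda t}\ell^\pm$, and
there is $C_0>0$ such that
\begin{equation}\label{growth}
\|A_nz\|\le C_0n\|z\|+e^{\lambda n}|\ell^+z|,\qquad z\in X,\quad n=1,2,\dots
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the identity $S_tu=u+\int_0^t\p_xH'(S_su)\,ds$ in $H^{-2}$, we see
that $v(t)=A_tz$ solves $v_t=\p_xLv$. Solutions of this equation in $C(\R,X)$ are
determined by their initial values. Indeed, $\p_x-\p_x^3$ is skew-adjoint on
$L^2$ and $\p_x(Q^{k-1}v)\in C(\R,L^2)$, so
$\frac d{dt}\int v^2=-k\int(Q^{k-1})'v^2$ and Gronwall's inequality applies.
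Hence
\[
A_tV^\pm=e^{\pm\lambda t}V^\pm,\qquad A_tQ'=Q'.
\]
Differentiating $H\circ S_t=H$ twice at the critical point $Q$ gives
$\langle LA_tw,A_tz\rangle=\langle Lw,z\rangle$. With $w=V^\mp$ this is the first
assertion.

If $\ell^+z=0$, these identities and \eqref{coer} give $[A_jz]\le C\|z\|$ for all
$j\ge0$. As $A_1-I$ vanishes on $Q'$,
\[
\|A_{j+1}z-A_jz\|=\|(A_1-I)A_jz\|\le C[A_jz]\le C\|z\|,
\]
so $\|A_nz\|\le Cn\|z\|$. For general $z$, apply this to $z-(\ell^+z)V^+$.
\end{proof}

By Lemmas \ref{amp}, \ref{flow} and \ref{group}, the function
$g^\pm_t=a^\pm\circ S_t-e^{\pm\lambda t}a^\pm$ is smooth and translation
invariant, and it vanishes at $Q$ together with its derivative. Thus for each
fixed $t$ we have, on a tube,
\begin{equation}\label{quad}
|g^\pm_t(u)|\le C_td(u)^2,\qquad \|Dg_t^\pm(u)\|\le C_td(u).
\end{equation}

Now fix $m\ge2$. Choose an integer $N\ge1$ so large that
\begin{equation}\label{gap}
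\theta:=2(C_0N+1)\quad\text{and}\quad\Lambda:=e^{\lambda N}\qquad\text{satisfy}\qquad
2\theta^{m+1}\le\Lambda,
\end{equation}
and put $F=S_N$ and $g=g_N^+$. From here on, constants may depend on $m$.

\begin{proposition}\label{key}
There is a tube $\CN$ on which $F$, $a^+$ and $g$ are smooth with bounded
derivatives of orders $1,\dots,m+1$, and on which
\begin{gather}
a^+(F(u))=\Lambda a^+(u)+g(u),\qquad |g(u)|\le Cd(u)^2,\qquad
\|Dg(u)\|\le\tfrac18,\label{K1}\\
\|DF(u)z\|\le\tfrac\theta2\|z\|+\Lambda|Da^+(u)z|,\qquad z\in X.\label{K2}
\end{gather}
\end{proposition}

\begin{proof}
All the assertions are unchanged when $u$ and $z$ are translated together, so we
may take $u$ near $Q$. The derivatives are bounded there by continuity, and
\eqref{K1} follows from \eqref{quad}. Inequality \eqref{K2} follows from
\eqref{growth} as soon as $\|DF(u)-A_N\|+\Lambda\|Da^+(u)-\ell^+\|\le1$.
\end{proof}

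\section{Construction of the center-stable manifold}\label{S4}

\subsection{A priori estimates}
The constants in this subsection do not depend on $m$. The first lemma says that
only $a^+$ can carry an orbit away from $\CM_1$.

\begin{lemma}\label{trap}
There are $\delta_0>0$ and $C_1\ge1$ with the following properties.
\begin{enumerate}
\item If $n\ge0$ is an integer and $d(S_tu)<\delta_0$ for $0\le t\le n$, then
\[
d(S_nu)\le C_1\big(d(u)+|a^+(S_nu)|\big).
\]
\item If $d(S_tu)<\delta_0$ for all $t\ge0$, then for all $t\ge0$ and all
integers $j\ge0$,
\begin{equation}\label{stab}
d(S_tu)\le C_1d(u),\qquad |a^+(S_ju)|\le C_1d(u)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j^\pm=a^\pm(S_ju)$ and $\bar d=\max_{0\le j\le n}d(S_ju)$. By \eqref{quad},
$|a^\pm_{j+1}-e^{\pm\lambda}a_j^\pm|\le C\bar d^{\,2}$. Summing forward from $0$
for $a^-$ and backward from $n$ for $a^+$, we get
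\begin{equation}\label{sums}
|a_j^-|\le|a_0^-|+C\bar d^{\,2},\qquad
|a_j^+|\le e^{-\lambda(n-j)}|a_n^+|+C\bar d^{\,2},
\end{equation}
with $C$ independent of $n$. Since $H$ is conserved, \eqref{energy} yields
$\bar d\le C(d(u)+|a_n^+|+\bar d^{\,2})$. For small $\delta_0$ the last term is
absorbed, which proves (1).

For (2), use $\bar d=\sup_{j\ge0}d(S_ju)$ and let $n\to\infty$ in \eqref{sums}.
This gives $|a_j^+|\le C\bar d^{\,2}$, and then $\bar d\le Cd(u)$ as before. Lemma
\ref{flow} covers the times between integers.
\end{proof}

The second lemma says that an orbit near $\CM$ cannot drift in the speed.

\begin{lemma}\label{speed}
If $\delta$ is small, $d(u)<\delta$, and $S_tu\in\CU_\delta$ for some $t\in\R$,
then $d(S_tu)\le C\delta$.
\end{lemma}

\begin{proof}
Up to a translation, $S_tu=\CT_cv$ with $\|v-Q\|<\delta$. Then
$P(u)=c^\gamma P(v)$ with $\gamma=\frac2{k-1}-\frac12\ne0$. Both $P(u)$ and $P(v)$
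equal $P(Q)+O(\delta)$, so $c=1+O(\delta)$. Hence
$d(S_tu)\le\|\CT_c(v-Q)\|+\|Q_c-Q\|\le C\delta$.
\end{proof}

We fix any $\ep<\delta_0$ so small that Lemma \ref{speed} applies with
$\delta=\ep$ and $C\ep<\delta_0$. Since $\CU_\ep$ is translation invariant, $S_t$
may replace $\Phi_t$ in \eqref{defW}. The two lemmas then show that
\emph{\eqref{stab} holds for every $u\in\CW^{cs}$ with $d(u)<\ep$.}

\subsection{Nested intervals}
For small $r>0$, let $B=\{\xi\in X^{cs}:\|\xi\|<r\}$ and
$\Omega_{-1}=B\times(-2r,2r)$. For $n\ge0$ define successively
\[
u_n(\xi,s)=F^n(Q+\xi+sV^+),\qquad \alpha_n=a^+(u_n),\qquad
\Omega_n=\{(\xi,s)\in\Omega_{n-1}:|\alpha_n|<r\}.
\]

\begin{proposition}\label{shoot}
If $r$ is small enough, the following hold for all $n\ge0$.
\begin{enumerate}
\item The set $\Omega_{n-1}$ is open, $u_n:\Omega_{n-1}\to\CN$ is well defined and
smooth, and $\p_s\alpha_n\ge2^{n-1}$ on $\Omega_{n-1}$.
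\item There is $h_n\in C^\infty(B)$ with $(\xi,h_n(\xi))\in\Omega_n$ and
$\alpha_n(\xi,h_n(\xi))=0$ for all $\xi\in B$.
\end{enumerate}
Moreover, $h_n$ converges uniformly on $B$ to a function $h$, and for
$(\xi,s)\in\Omega_{-1}$,
\begin{equation}\label{graph}
Q+\xi+sV^+\in\CW^{cs}\iff s=h(\xi).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the orbits stay in the tube.} By Lemma \ref{flow}, there is
$C_2\ge1$ such that $d(S_tu)\le C_2d(u)$ for $0\le t\le N$ on some tube. Take $r$
so small that $\{d\le4C_1C_2r\}$ lies in that tube, in $\CN$ and in $\{d<\ep\}$.
We claim that on $\Omega_{n-1}$ the solution exists up to time $nN$ and
\begin{equation}\label{stay}
d(S_tu_0)\le4C_1C_2r,\qquad 0\le t\le nN.
\end{equation}
This is true for $n=0$, as $d(u_0)<3r$. If it is true for $n$, then Lemma
\ref{trap}(1) gives $d(u_n)\le4C_1r$ on $\Omega_n$, and the claim for $n+1$
follows. In particular each $u_n$ is smooth with values in $\CN$, and each
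$\Omega_n$ is open.

\emph{Step 2: monotonicity.} We show that on $\Omega_{n-1}$
\begin{equation}\label{cone}
\|\p_su_n\|\le2\p_s\alpha_n,\qquad \p_s\alpha_n\ge2^{n-1}.
\end{equation}
For $n=0$ we have $\|\p_su_0\|=1$ and $\p_s\alpha_0=Da^+(u_0)V^+=1+O(r)\ge\frac12$.
If \eqref{cone} holds for $n$, then \eqref{K1}, \eqref{K2} and \eqref{gap} give
\begin{align*}
\p_s\alpha_{n+1}&\ge\Lambda\p_s\alpha_n-\tfrac18\|\p_su_n\|
\ge\tfrac34\Lambda\,\p_s\alpha_n\ge2\p_s\alpha_n,\\
\|\p_su_{n+1}\|&\le(\theta+\Lambda)\p_s\alpha_n\le\tfrac32\Lambda\,\p_s\alpha_n
\le2\p_s\alpha_{n+1}.
\end{align*}

\emph{Step 3: the intervals.} Fix $\xi\in B$ and let
$I_n=\{s:(\xi,s)\in\Omega_n\}$. We claim that for $n\ge0$ the set $I_n$ is an open
interval, that $\overline{I_n}\subset I_{n-1}$, and that $\alpha_n$ maps $I_n$ onto
$(-r,r)$. By induction $I_{n-1}$ is an interval, on which $\alpha_n$ is continuous
and strictly increasing. So it suffices to see that $\alpha_n$ takes values above
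$r$ and below $-r$ there. For small $r$ this follows from the induction
hypothesis and
\[
\alpha_0=s+O(r^2),\qquad \alpha_n=\Lambda\alpha_{n-1}+O(r^2)\quad(n\ge1),
\]
where the errors are uniform in $n$ and $\xi$ by \eqref{K1} and \eqref{stay}.

Thus $\alpha_n$ has a unique zero $h_n(\xi)$ in $I_n$. As $\Omega_n$ is open,
$h_n$ is smooth by the implicit function theorem. By \eqref{cone}, the length of
$I_n$ is at most $2^{2-n}r$. Hence $\bigcap_nI_n$ is a single point $h(\xi)$, and
$|h_n-h|\le2^{2-n}r$.

If $s=h(\xi)$, then \eqref{stay} holds for all $n$, so $u_0\in\CW^{cs}$.
Conversely, if $u_0\in\CW^{cs}$, then \eqref{stab} gives
$|\alpha_n|\le9C_1r^2<r$ for all $n$, so $s\in\bigcap_nI_n$.
\end{proof}

\section{Smoothness of the invariant manifolds}\label{S5}

\begin{proposition}\label{smooth}
The function $h$ belongs to $C^m(B)$, and $h(0)=0$, $Dh(0)=0$.
\end{proposition}

\begin{proof}
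\emph{Step 1: uniform bounds.} Fix $n$. For $0\le j\le n$, let
$v_j(\xi)=u_j(\xi,h_n(\xi))$ and $b_j=a^+(v_j)$. These are smooth on $B$, the $v_j$
take values in $\CN$, and
\begin{equation}\label{bvp}
v_0=Q+\xi+h_nV^+,\qquad v_{j+1}=F(v_j),\qquad b_{j+1}=\Lambda b_j+g(v_j),\qquad b_n=0.
\end{equation}
We prove by induction on $\nu=1,\dots,m+1$ that
\begin{equation}\label{der}
\|D^\nu v_j(\xi)\|\le C\theta^{\nu j},\qquad 0\le j\le n .
\end{equation}
Here and below the constants are independent of $n$, $j$ and $\xi$.

Assume \eqref{der} for all orders below $\nu$. If $f$ is one of $F$, $g$, $a^+$,
the chain rule gives
\begin{equation}\label{chain}
D^\nu(f\circ v_j)=Df(v_j)D^\nu v_j+O(\theta^{\nu j}).
\end{equation}
Indeed, the remaining terms are of the form
$D^if(v_j)(D^{\nu_1}v_j,\dots,D^{\nu_i}v_j)$ with $i\ge2$ and positive
$\nu_1,\dots,\nu_i$ of sum $\nu$. There are no such terms when $\nu=1$. At a fixed
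$\xi$, put
\[
p_j=\theta^{-\nu j}\|D^\nu b_j\|,\qquad q_j=\theta^{-\nu j}\|D^\nu v_j\| .
\]
Differentiate the two recursions in \eqref{bvp} and apply \eqref{chain},
\eqref{K1} and \eqref{K2}. Since $\theta\le\theta^\nu\le\Lambda/2$, we obtain
\begin{equation}\label{two}
p_j\le\frac12p_{j+1}+\frac1{8\Lambda}q_j+C,\qquad
q_{j+1}\le\frac12q_j+\Lambda p_j+C,\qquad 0\le j<n.
\end{equation}
At the right end, $p_n=0$. At the left end, $D^\nu v_0=(D^\nu h_n)V^++O(1)$ and
$Da^+(v_0)V^+\ge\frac12$, so \eqref{chain} gives $q_0\le2p_0+C$. Therefore the
finite numbers $p=\max_jp_j$ and $q=\max_jq_j$ satisfy
\[
p\le\frac q{4\Lambda}+C,\qquad q\le2\Lambda p+C .
\]
Hence $q\le\frac12q+C$, which proves \eqref{der}. As $h_n=\ell^+(v_0-Q)$, the
derivatives of $h_n$ of orders $1,\dots,m+1$ are bounded on $B$, uniformly in $n$.

\emph{Step 2: passage to the limit.} For a $C^2$ map $f$ between Banach spaces,
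Taylor's formula gives
\[
\|Df(\xi)\|\le\frac2\eta\sup\|f\|+\frac\eta2\sup\|D^2f\|,
\]
with suprema over the ball of radius $\eta$ about $\xi$. Apply this to
$f=D^{\nu-1}(h_n-h_{n'})$, let $n,n'\to\infty$, and then let $\eta\to0$. By
induction on $\nu\le m$, the sequence $D^\nu h_n$ is uniformly Cauchy on every
smaller ball concentric with $B$. Thus $h\in C^m(B)$.

Since $Q\in\CW^{cs}$, we have $h(0)=0$. By \eqref{stab},
$a^+(Q+\xi+h(\xi)V^+)=O(\|\xi\|^2)$. Differentiating at $\xi=0$ gives $Dh(0)=0$.
\end{proof}

By \eqref{sym}, $\CW^{cu}=R\CW^{cs}$. So near $Q$, the sets $\CW^{cs}$ and
$\CW^{cu}$ are the zero sets of the $C^m$ functions
\[
\psi^+(Q+\xi+sV^+)=s-h(\xi)\quad(\xi\in X^{cs}),\qquad \psi^-=\psi^+\circ R,
\]
and $D\psi^\pm(Q)=\ell^\pm$. One chart now straightens all three sets. Let
\[
\Theta(Q+z)=z+\sum_\pm\big(\psi^\pm(Q+z)-\ell^\pm z\big)V^\pm .
\]

\begin{corollary}\label{chart}
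The map $\Theta$ is a $C^m$ diffeomorphism from a neighborhood of $Q$ to a
neighborhood of $0$, with $D\Theta(Q)=I$ and $\ell^\pm\circ\Theta=\psi^\pm$. For
$*\in\{cs,cu,c\}$ and $u$ near $Q$, we have $u\in\CW^*$ if and only if
$\Theta(u)\in X^*$, and
\begin{equation}\label{dists}
\dist(u,\CW^*)=\big(1+O(\|u-Q\|)\big)\dist(\Theta(u),X^*).
\end{equation}
\end{corollary}

\begin{proof}
Everything except \eqref{dists} follows from the definition and the inverse
function theorem. Since $Q\in\CW^*$ and $0\in X^*$, only points within
$C\|u-Q\|$ of $Q$, respectively of $0$, matter for the two distances. On balls of
this size, $D\Theta$ and $D(\Theta^{-1})$ equal $I+O(\|u-Q\|)$, because $m\ge2$.
\end{proof}

\section{Dynamics near the solitary waves}\label{S6}

\subsection{Repulsion and attraction}
Statement (2) of Theorem \ref{main} is immediate from \eqref{defW} and
\eqref{sym}. Together with Corollary \ref{chart} for $m=2$, it determines the
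rates at which orbits approach and leave the manifolds.

\begin{proposition}\label{rate}
For $u$ in a tube and $|t|\le1$,
\[
\dist(S_tu,\CW^{cs})=e^{\lambda t+O(d(u))}\dist(u,\CW^{cs}).
\]
If moreover $u\in\CW^{cu}$, the same holds with $\CW^c$ in place of $\CW^{cs}$.
\end{proposition}

\begin{proof}
After a translation, $\|u-Q\|=d(u)$. The point $u^*=u-\psi^+(u)V^+$ lies on
$\CW^{cs}$ within $Cd(u)$ of $Q$, so $\psi^+(S_tu^*)=0$ by local invariance. The
second derivatives of $\psi^+\circ S_t$ are bounded near $Q$, uniformly for
$|t|\le1$, and $D(\psi^+\circ S_t)(Q)V^+=\ell^+A_tV^+=e^{\lambda t}$. The mean
value theorem on the segment from $u^*$ to $u$ gives
\[
\psi^+(S_tu)=\big(e^{\lambda t}+O(d(u))\big)\psi^+(u).
\]
For $v$ near $Q$ we have $\dist(\Theta(v),X^{cs})=|\psi^+(v)|\dist(V^+,X^{cs})$. If
$v\in\CW^{cu}$, then also $\dist(\Theta(v),X^c)=|\psi^+(v)|\dist(V^+,X^c)$. It
remains to use \eqref{dists} at $v=u$ and at $v=S_tu$.
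\end{proof}

\subsection{The invariant manifolds of $\CM$}

\begin{proof}[Proof of Theorem \ref{main}]
We have already noted (2), and clearly $\CM\subset\CW^c$. For $m\ge2$, Corollary
\ref{chart} gives the assertions of (1) in a ball $\{\|u-Q\|<\delta_m\}$, with
tangent spaces $X^*$ at $Q$. The set $\CU_{\delta_m}$ is the union of the images
of this ball under the maps $\CT_c\tau_y$. Each of these maps is a linear
isomorphism of $X$ that preserves $\CW^{cs}$, $\CW^{cu}$ and $\CW^c$. This proves
(1), which remains true when the $\delta_m$ are decreased.

We take $\delta_1$ small and turn to (3)--(5). By \eqref{sym} we may assume that
$c=1$ and replace $\Phi_t$ by $S_t$. The reflection $R$ reverses time and exchanges
$\CW^{cs}$ with $\CW^{cu}$, so it suffices to treat one of these two manifolds in
each statement.

Statement (3) is \eqref{stab}. For (4), Lemma \ref{speed} shows that
$d(S_tu)\le C\delta$ while the orbit is in $\CU_\delta$. In particular the solution
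continues to exist. Divide the time between $0$ and $t$ into at most $1+|t|$ steps
of length at most $1$, and apply Proposition \ref{rate} to each. This gives the
formula in (4). If $u\notin\CW^{cs}$, then $\dist(u,\CW^{cs})>0$ by (1), while
$\dist(S_tu,\CW^{cs})\le d(S_tu)\le C\delta$ before the orbit leaves $\CU_\delta$.
The bound on the exit time follows. For (5), let $u\in\CW^{cu}$. By (2) and (3),
its backward orbit stays in $\CW^{cu}\cap\{d\le C\delta\}$, and we iterate the
second part of Proposition \ref{rate} in the same way.
\end{proof}

We end with two complements, stated for $c=1$.

\begin{remark}\label{unique}
Let $\CW$ be any set that forward orbits cannot leave while they are in some fixed
tube. Suppose that $a^+(u)=o(d(u))$ on $\CW$ as $d(u)\to0$, as is the case for a
translation invariant manifold tangent to $X^{cs}$ at $Q$. If $u\in\CW$ and $d(u)$
is small, Lemma \ref{trap}(1) and induction on $n$ give $d(S_nu)\le2C_1d(u)$ for all
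$n$. Hence $\CW\subset\CW^{cs}$ near $\CM_1$. By \eqref{graph}, a center-stable
manifold of this kind therefore agrees with $\CW^{cs}$ near $\CM_1$, however it was
constructed.
\end{remark}

\begin{remark}
Section 6 of \cite{JLZ} contains two finer estimates in bundle coordinates. Their
counterparts in our setting are as follows.

(a) The repulsion estimate is written there without a constant factor. In Theorem
\ref{main}(4) the factor $e^{\pm C\delta}$ is absorbed in the rate once $|t|\ge1$. It
disappears for all $t$ if $\sigma=\dist(\cdot,\CW^{cs})$ is replaced by
\[
\tilde\sigma(u)=\int_0^1e^{-\lambda s}\sigma(S_su)\,ds=\big(1+O(d(u))\big)\sigma(u).
\]
Indeed, by Proposition \ref{rate},
\[
\frac d{dt}\tilde\sigma(S_tu)
=\lambda\tilde\sigma(S_tu)+e^{-\lambda}\sigma(S_{t+1}u)-\sigma(S_tu)
=(\lambda+O(\delta))\,\tilde\sigma(S_tu).
\]

(b) Let $w(u)=z(u)-a^+(u)V^+-a^-(u)V^-\in X^c$ be the center component, with $z(u)$
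as in the proof of Lemma \ref{amp}. For $u\in\CW^{cs}$ near $\CM_1$,
\[
[w(S_tu)]^2\le C\big([w(u)]^2+\dist(u,\CW^c)^3\big),\qquad t\ge0 .
\]
To see this, note that $a^+=O(d^2)$ on $\CW^{cs}$, so that
$2H=\langle Lw,w\rangle+O(d^3)$ there. By \eqref{coer}, \eqref{stab} and the
conservation of $H$, we get $[w(S_tu)]^2\le C([w(u)]^2+d(u)^3)$. Translate $u$ so
that $\|u-Q\|=d(u)$. Then $a^-(u)=\psi^-(u)+O(d(u)^2)$ and
$|\psi^-(u)|\le C\dist(u,\CW^c)$. Since $d\le[w]+|a^+|+|a^-|$, it follows that
$d(u)\le C([w(u)]+\dist(u,\CW^c))$, which gives the claim.
\end{remark}

\end{document}
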